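\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\F{{\mathbf F}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Lie{\mathrm{Lie}}
\def\TORS{\mathrm{TORS}}
\def\Tr{\mathrm{Tr}}
\def\Nm{\mathrm{Nm}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\m{{\mathfrak m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Torsion and kernels of endomorphisms]
{Torsion of abelian varieties, kernels of endomorphisms and the cyclotomic character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Throughout, $K$ is a finitely generated subfield of $\C$, with algebraic closure $K(a)\subset\C$, and $L\subset K(a)$ is a Galois extension of $K$. The absolute Galois groups of these fields are $G(L)\subset G(K)$. Adjoining to $K$ all roots of unity, those of $\ell$-power order, or those of order $\ell$ (for a prime $\ell$) gives fields $K(c)$, $K(\ell)$ and $K(\mu_\ell)$. The cyclotomic character is $\chi:G(K)\to\hat{\Z}^*$, and its $\ell$-adic component is $\chi_\ell$. We let $\Q(\ell)'$ be the subfield of $\Q(\ell)$ fixed by the roots of unity in $\Z_\ell^*=\Gal(\Q(\ell)/\Q)$.

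For an abelian variety $X$, the ring of endomorphisms defined over the ground field is $\End(X)$, and $\End^0(X)=\End(X)\otimes\Q$. We denote by $\Lie(X)$ the Lie algebra of $X$ and by $X_n$ the group of geometric points killed by $n$. An endomorphism that is not an isogeny has degree $0$. The symbol $\TORS$ stands for the torsion subgroup.

Let $X$ be defined over $K$. When is $\TORS(X(L))$ finite? Ribet \cite{Ribet} proved finiteness for $L=K(c)$ over number fields. Bogomolov proved it when the maximal abelian subextension of $L/K$ is finite (see \cite{Z}). Zarhin \cite{Z} showed that under the following hypothesis only the cyclotomic part of $L$ matters.

\begin{defn}
Let $F$ be the center of $\End^0(X)$. \emph{Hypothesis (H)} holds for $X$ and $K$ if at least one of these conditions is met:
\begin{enumerate}
\item the reduction of $X$ at some discrete valuation of $K$ is potentially purely multiplicative;
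\item no subfield of $K$ is a CM-field;
\item $X$ has semisimple Hodge group;
\item $F$ is a CM-field and $\Lie(X)$ is free over $F\otimes_\Q K$.
\end{enumerate}
\end{defn}

\begin{thm}[Main Theorem, Zarhin \cite{Z}]
\label{main}
Under hypothesis (H), if $[L\cap K(c):K]$ is finite, then so is $\TORS(X(L))$.
\end{thm}

This note gives a short proof. We deduce the Main Theorem from one divisibility, which extends the familiar fact that an automorphism fixing $X_n$ fixes the $n$th roots of unity. Let $N(g)$ be the least common multiple of the products $md$, where $m,d$ are positive integers with $\varphi(m)d\le g$.

\begin{thm}
\label{div}
Suppose that (H) holds, and put $g=\dim X$ and $N=N(g)$. There is a positive integer $r=r(X,K)$ with the following property. If $W\subset X(K(a))$ is a finite $G(K)$-stable subgroup and $\sigma\in G(K)$ fixes every point of $W$, then
$$\#W\quad\text{divides}\quad \bigl(r(\chi(\sigma)^N-1)\bigr)^{2g}\quad\text{in }\hat{\Z}.$$
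\end{thm}

The prime-by-prime refinement of the Main Theorem in \cite{Z} follows as well.

\begin{cor}
\label{refined}
Keep the assumptions and notation of Theorem \ref{div}.
\begin{enumerate}
\item If $X(L)$ has infinitely many points of $\ell$-power order, then $\Q(\ell)'\subset L$, and $[K(\ell):L\cap K(\ell)]$ divides $(N,\ell-1)$ for odd $\ell$ and divides $2$ for $\ell=2$.
\item If $X(L)$ has a point of prime order $\ell\nmid r$, then $[K(\mu_\ell):L\cap K(\mu_\ell)]$ divides $(N,\ell-1)$.
\end{enumerate}
\end{cor}

\begin{rem}
The proof in \cite{Z} treats $\ell$-adic and mod $\ell$ representations separately. For each, it combines semisimplicity and the Tate conjecture on endomorphisms with earlier results such as \cite{ZDuke}, and finds a place of $F$ whose whole component is fixed by $G(L)$. It then controls the Galois action on Weil classes by Deligne's theorem on absolute Hodge cycles \cite{Deligne}. Over number fields this last step can also be done with $p$-adic Hodge theory and class field theory; see \cite{LV}, with Conrad's appendix, and \cite{Fite}.

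We use none of these tools. We keep Faltings' finiteness theorem for isogeny classes, which also underlies the first step of \cite{Z}. It makes $W$ a subgroup of bounded index in the kernel of an endomorphism $u$. The point is to work with the field $\Q(u)$, which varies with $W$, instead of the center $F$. Theorem \ref{div} then becomes a congruence modulo $u$ on a single reduction of $X$, and we prove it by computing degrees of endomorphisms.

The passage from Galois submodules to endomorphisms is due to Tate \cite{Tate} and Zarhin (see \cite[Sect.~3]{Zp}). Lemma \ref{ST} is a form of the Shimura--Taniyama formula, and its proof adapts the tangent space argument of \cite[Sect.~13]{ShT}. The trace condition of Section \ref{traces} appears, for central endomorphisms, in a remark in \cite[Sect.~3]{Z}.
\end{rem}

Section \ref{construction} contains the congruence, and Section \ref{traces} extracts what we need from (H). The three statements above are proved in Section \ref{proofs}.

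\section{Main construction}
\label{construction}

Let $A$ be an abelian variety of dimension $g>0$ over a \emph{prime} field $\F_p$, with Frobenius endomorphism $\pi$. Let $k$ be a number field with ring of integers $O_k$, and let $O\subset O_k$ be an order whose discriminant is prime to $p$. In this section we assume that $O$ is a subring of $\End(A)$, with the same identity, and that
$$\Lie(A)\cong (O/pO)^d$$
as an $O$-module. In particular, $g=d[k:\Q]$.

Since $\pi$ is central in the semisimple algebra $\End^0(A)$, the algebra $B=k[\pi]$ is a product of number fields $B_i\supset k$. Accordingly, $A$ is isogenous to a product $\prod A_i$ with $B_i\subset\End^0(A_i)$. Recall that $m_i=2\dim A_i/[B_i:\Q]$ is an integer and that $b_i\in B_i$ has degree $\Nm_{B_i/\Q}(b_i)^{m_i}$ on $A_i$ \cite[Prop.~12.12]{Milne}. Define
$$D:B\to k,\qquad D(b)=\prod_i\Nm_{B_i/k}(b_i)^{m_i}.$$
Then
\begin{equation}
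\label{deg}
\deg b=\Nm_{k/\Q}D(b)\qquad\text{for } b\in B\cap\End(A).
\end{equation}
As $\sum m_i[B_i:k]=2d$, we may write $D(b)=\tau_1(b)\cdots\tau_{2d}(b)$, where the $\tau_j:B\to\bar k$ are $k$-algebra homomorphisms, possibly repeated.

Let $O_B$ be the integral closure of $\Z$ in $B$. It contains $B\cap\End(A)$, and $D(O_B)\subset O_k$. Replacing the factors $\tau_j(b)$ by $\tau_j(b')$ one at a time, we see that for $b,b'\in O_B$ and any $x\in k$,
\begin{equation}
\label{cong}
b-b'\in xO_B\quad\Longrightarrow\quad D(b)-D(b')\in xO_k.
\end{equation}

\begin{lem}
\label{ST}
$D(\pi)/p^d$ is a root of unity.
\end{lem}

\begin{proof}
By Weil's theorem \cite[Sect.~21]{Mumford}, all complex conjugates of each $\tau_j(\pi)$ have absolute value $\sqrt p$. Those of $D(\pi)/p^d$ therefore have absolute value $1$, and by Kronecker's theorem it suffices to show that this number is integral. Since $p$ is unramified in $k$, we must check that $D(\pi)\in\p^d$ for each prime $\p\mid p$ of $k$.

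Let $f$ be the residue degree of $\p$. The index $[O_k:O]$ is prime to $p$, so there is an $x\in O$ with $x\equiv0\bmod\p^d$ and $x\equiv1\bmod\q$ for all other primes $\q\mid p$. Consider the endomorphism
$$b=\pi+x(1-\pi)=1+(x-1)(1-\pi).$$
By \eqref{cong},
\begin{equation}
\label{two}
D(b)\equiv D(\pi)\bmod\p^d,\qquad D(b)\equiv1\bmod\q\quad(\q\mid p,\ \q\ne\p).
\end{equation}
Frobenius kills $\Lie(A)$, so $b$ acts on $\Lie(A)$ as $x$ does. Its kernel there is $(O_k/\p)^d$, of dimension $fd$. This kernel is the Lie algebra of the group scheme $\ker b\cap\ker\pi$. A finite group scheme $H$ killed by Frobenius has order $p^{\dim\Lie(H)}$ \cite[Sect.~14]{Mumford}. Hence $p^{fd}$ divides $\deg b=\Nm_{k/\Q}D(b)$. By the second congruence in \eqref{two}, this forces $D(b)\in\p^d$. By the first, $D(\pi)\in\p^d$.
\end{proof}

\begin{cor}
\label{finitefield}
Let $u\in O$ have degree prime to $p$, and let $r$ be a positive integer such that $r(\pi-1)$ kills $\ker u$. Then $\deg u$ divides $\bigl(r(p^{N(g)}-1)\bigr)^{2g}$.
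\end{cor}

\begin{proof}
As $u$ is a separable isogeny, $r(\pi-1)=vu$ with $v\in\End(A)$. Here $v=r(\pi-1)u^{-1}$ lies in $B$, hence in $O_B$. Applying \eqref{cong} with $x=u/r$, we get
$$r(D(\pi)-1)\in uO_k.$$
Let $m$ be the order of the root of unity $D(\pi)/p^d\in k$. Then $\varphi(m)d\le g$, so $md$ divides $N(g)$. In $O_k$ the element $D(\pi)-1$ divides $D(\pi)^m-1=p^{md}-1$, and therefore divides $p^{N(g)}-1$. Thus
$$r(p^{N(g)}-1)\in uO_k.$$
Take norms to $\Q$ and raise to the power $2d$. The result follows because $\Nm_{k/\Q}(u)^{2d}=\deg u$ by \eqref{deg}.
\end{proof}

\section{Real traces and hypothesis (H)}
\label{traces}

We return to an abelian variety $X$ of dimension $g>0$ over $K$. For $u\in\End^0(X)$, let $t(u)\in K$ be the trace of $u$ on $\Lie(X)$. Say that $X$ has \emph{real traces} if $t(u)\in\R$ for all $u$. Put $V=H_1(X(\C),\Q)$. Then $V_\R=V\otimes\R$ is the real vector space underlying $\Lie(X)\otimes_K\C$. If $J$ is its complex structure, we have
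\begin{equation}
\label{reim}
\Tr(u\mid V_\R)=2\,\mathrm{Re}\,t(u),\qquad \Tr(uJ\mid V_\R)=-2\,\mathrm{Im}\,t(u).
\end{equation}

\begin{lem}
\label{free}
If $X$ has real traces and $k\subset\End^0(X)$ is a field containing the identity, then $\Lie(X)$ is free over $k\otimes_\Q K$.
\end{lem}

\begin{proof}
By \eqref{reim}, $t(a)=\frac12(\dim_kV)\Tr_{k/\Q}(a)$ for $a\in k$. The embeddings $k\to\C$ are linearly independent, so they all occur in $\Lie(X)\otimes_K\C$ with the same multiplicity $\frac12\dim_kV$. Thus $\Lie(X)$ has constant rank over $k\otimes_\Q K$, which is a product of fields.
\end{proof}

\begin{lem}
\label{H}
Under hypothesis (H), $X$ has real traces.
\end{lem}

\begin{proof}
\emph{Case 1} (compare \cite{SZ}). Extending $K$ does not change $t(u)$. So we may assume that $K$ has a discrete valuation ring $(\mathcal O,\m)$ over which the identity component $\mathcal G$ of the N\'eron model has a split torus as special fiber. Let $M$ be the character group of this torus. By the rigidity of tori \cite[Exp.~X, Sect.~2]{SGA3}, each $\mathcal G\otimes\mathcal O/\m^i$ is a split torus with the same character group. Its Lie algebra is $\Hom(M,\mathcal O/\m^i)$, compatibly with endomorphisms. For $u\in\End(X)$ we get $t(u)\equiv\Tr(u\mid M)\bmod\m^i$ for every $i$. Hence $t(u)=\Tr(u\mid M)\in\Z$.

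\emph{Cases 2 and 4} (as in \cite[Sect.~3]{Z}). The semisimple algebra $\End^0(X)$ is spanned by its center $F$ and by commutators, so $t(\End^0(X))=t(F)$. In Case 4 the restriction of $t$ to $F$ is an integer multiple of $\Tr_{F/\Q}$, and we are done. In Case 2, let $E$ be the compositum of the images of all homomorphisms $F\to\C$. Then $t(F)\subset E\cap K$. Since $F$ is a product of totally real fields and CM-fields, every subfield of $E$ is totally real or CM. By assumption $E\cap K$ is not CM, so it lies in $\R$.

\emph{Case 3.} The real Lie algebra of the Hodge group contains $J$ and commutes with every $u\in\End^0(X)$. It is semisimple, so $J$ is a sum of commutators $[y,z]$ of its elements. Each $u[y,z]=[uy,z]$ has trace zero. By \eqref{reim}, $\mathrm{Im}\,t(u)=0$.
\end{proof}

\section{Proof of Theorem \ref{div} and its consequences}
\label{proofs}

We need two standard theorems about the finitely generated field $K$.

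\smallskip
\noindent\textbf{Faltings' theorem.} \emph{The abelian varieties $K$-isogenous to a given one form finitely many $K$-isomorphism classes.}

See \cite{F1,ZInv} for number fields and \cite[Sects.~3--4]{F2} in general. No polarizations need be fixed; see also \cite[Th.~3.1]{Zp}.

\smallskip
\noindent\textbf{Chebotarev's theorem.} \emph{Let $R$ be a smooth finitely generated $\Z$-algebra with fraction field $K$. Let $K'/K$ be a finite Galois extension in which the normalization $R'$ of $R$ is \'etale over $R$. Then every element of $\Gal(K'/K)$ is the Frobenius of a maximal ideal of $R'$ lying over an ideal $\m\subset R$ for which $R/\m$ is a prime field.}

Indeed, the ideals $\m$ with a given Frobenius class have positive Dirichlet density \cite[Th.~7]{Serre}. Those whose residue field is not prime have density zero: if $e=\dim R$, then $R$ has $O(q^{e-1})$ points over $\F_q$, so the sum of $\#(R/\m)^{-e}$ over them converges.

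\subsection{Proof of Theorem \ref{div}}
By Lemma \ref{H}, it suffices to prove the assertion for all $X$ with real traces. Suppose first that $X$ has a non-zero proper abelian subvariety $X'$ over $K$. Since $X$ is isogenous to $X'\times X/X'$, both $X'$ and $X/X'$ have real traces. By induction on $g$, the assertion holds for $W\cap X'$ and for the image of $W$ in $X/X'$. Multiplying the two divisibilities gives the assertion for $W$, because $N(g')$ divides $N(g)$ for $g'\le g$. So we may assume that $X$ is $K$-simple.

By Faltings' theorem there is a positive integer $r$ such that every abelian variety $K$-isogenous to $X$ admits a $K$-isogeny to $X$ of degree dividing $r$. Given $W$ and $\sigma$, we compose such an isogeny with the quotient map and obtain an endomorphism
$$u:X\to X/W\to X.$$
Its kernel contains $W$ with index dividing $r$. Consequently
$$\#W\ \text{ divides }\ n:=\deg u,\qquad\text{and}\qquad r(\sigma-1)\ \text{ kills }\ \ker u\subset X_n.$$
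As $X$ is simple, $k=\Q[u]$ is a field, and $O=\Z[u]$ is an order in it. By Lemma \ref{free}, $\Lie(X)\cong(O\otimes K)^d$ for some $d$.

Choose a finitely generated ring $R$ with fraction field $K$. After inverting a suitable element we may assume that:
\begin{itemize}
\item $R$ is smooth over $\Z$, and $n$ and the discriminant of $O$ are units in $R$;
\item $X$ extends to an abelian scheme $\mathcal X$ over $R$ with an action of $O$;
\item $\Lie(\mathcal X)\cong(O\otimes R)^d$.
\end{itemize}
The $n$-torsion of $\mathcal X$ and $\mu_n$ are finite \'etale over $R$. So Chebotarev's theorem applies to $K'=K(X_n,\mu_n)$, and realizes $\sigma|_{K'}$ as a Frobenius over an ideal $\m$ with $R/\m=\F_p$. Let $A$ be the fiber of $\mathcal X$ at $\m$. It satisfies the assumptions of Section \ref{construction}, and $u$ has degree $n$ on $A$.

Reduction gives an isomorphism of $O$-modules $X_n\cong A_n$ that carries $\sigma$ to $\pi$. Hence $r(\pi-1)$ kills the kernel of $u$ on $A$. By Corollary \ref{finitefield}, $n$ divides $\bigl(r(p^N-1)\bigr)^{2g}$. Finally, $p\equiv\chi(\sigma)\bmod n$, since $\sigma$ acts on $\mu_n$ as the $p$th power. Thus $n$, and with it $\#W$, divides $\bigl(r(\chi(\sigma)^N-1)\bigr)^{2g}$. \qed

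\subsection{Proof of the Main Theorem}
Because $L/K$ is Galois, the finite groups $W_n=X(L)\cap X_n$ are $G(K)$-stable. Theorem \ref{div} applies to them with any $\sigma\in G(L)$.

The field $L\cap K(c)$ is finitely generated, so its subfield $L\cap\Q(c)$ has finite degree $h$ over $\Q$. This degree is the index of $\chi(G(L))$ in $\hat\Z^*$. Let $a\in\hat\Z^*$ have component $3$ at the prime $2$ and component $2$ at all odd primes. Then $a^h=\chi(\sigma)$ for some $\sigma\in G(L)$, and $a^{hN}-1$ divides $(2^{hN}-1)(3^{hN}-1)$ in $\hat\Z$. So every $\#W_n$ divides the positive integer
$$\bigl(r(2^{hN}-1)(3^{hN}-1)\bigr)^{2g}.$$
Hence $\TORS(X(L))$, the directed union of the $W_n$, is finite, and its order divides the same integer. \qed

\subsection{Proof of Corollary \ref{refined}}
In (1), the orders $\#W_{\ell^i}$ are unbounded powers of $\ell$. Theorem \ref{div} gives $\chi_\ell(\sigma)^N=1$ for all $\sigma\in G(L)$. In particular $G(L)$ fixes $\Q(\ell)'$. Moreover, $\Gal(K(\ell)/L\cap K(\ell))\cong\chi_\ell(G(L))$ is a subgroup of the group of $N$th roots of unity in $\Z_\ell$. The latter has order $(N,\ell-1)$ for odd $\ell$ and order $2$ for $\ell=2$.

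In (2), $\ell$ divides $\#W_\ell$ but not $r$, so $\chi_\ell(\sigma)^N\equiv1\bmod\ell$ for all $\sigma\in G(L)$. Thus $\Gal(K(\mu_\ell)/L\cap K(\mu_\ell))$ is a subgroup of the cyclic group $\F_\ell^*$ killed by $N$. \qed

\end{document}
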